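# A short proof of the Kuwada–Philipowski coupling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwada and Philipowski showed that two Brownian motions on a backwards Ricci flow can be coupled so that their normalized $\mathcal L$-distance is a supermartingale. We give a short proof. It rests on an identity for the action of an arbitrary curve. The maximum principle and Kantorovich duality turn this identity into a coupling for one time step, and compactness gives a coupling for all times.

## 1. Introduction

Let $M$ be a connected $n$-manifold without boundary, and let $0\le\bar\tau_1<\bar\tau_2<T$. Let $(g(\tau))_{\tau\in[\bar\tau_1,T]}$ be a smooth family of complete metrics with $\partial_\tau g=2\,\mathrm{Ric}$. Write $R$ for the scalar curvature.

Perelman's distance $L(x,\tau_1;y,\tau_2)$ is the infimum of
$$
\mathcal L(\gamma)=\int_{\tau_1}^{\tau_2}\sqrt\tau\,\Big(|\dot\gamma(\tau)|^2_{g(\tau)}+R_{g(\tau)}(\gamma(\tau))\Big)\,d\tau
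$$
over smooth curves from $x$ to $y$. Its normalization is
$$
\Theta(t,x,y)=2\big(\sqrt{\bar\tau_2t}-\sqrt{\bar\tau_1t}\big)\,L(x,\bar\tau_1t;y,\bar\tau_2t)-2n\big(\sqrt{\bar\tau_2t}-\sqrt{\bar\tau_1t}\big)^2 .
$$
A *$g(\tau)$-Brownian motion* is a diffusion with generator $\Delta_{g(\tau)}$. On a complete backwards Ricci flow it does not explode [10, Theorem 1]. As in [9], this fact is needed already to state the result.

**Theorem.** *Assume that $\mathrm{Ric}_{g(\tau)}\ge-\kappa\, g(\tau)$ for some $\kappa\ge0$ and all $\tau$. Let $s\in[1,T/\bar\tau_2]$. For all $x,y\in M$ there are coupled $g(\tau)$-Brownian motions $(X_\tau)_{\tau\in[\bar\tau_1s,T]}$ and $(Y_\tau)_{\tau\in[\bar\tau_2s,T]}$, with $X_{\bar\tau_1s}=x$ and $Y_{\bar\tau_2s}=y$, such that*
$$
\Theta(t,X_{\bar\tau_1t},Y_{\bar\tau_2t}),\qquad t\in[s,T/\bar\tau_2],
$$
*is a supermartingale for the filtration generated by $(X_{\bar\tau_1t},Y_{\bar\tau_2t})$. These couplings can be defined on one probability space so that $(x,y,\omega)\mapsto(X,Y)$ is measurable.*

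This contains the main theorem of Kuwada and Philipowski [9, Theorem 2], whose July 2010 version assumes that $|\mathrm{Rm}|$ is bounded. We state it with a lower Ricci bound because the proof uses nothing more. Noncompact $M$ and $\bar\tau_1=0$ are allowed.

### Previous proofs

We know of two proofs of the theorem.

- Kuwada and Philipowski [9] couple geodesic random walks and apply an invariance principle. To control the errors they use the structure of the $\mathcal L$-cut locus, velocity bounds for $\mathcal L$-geodesics, uniform Taylor expansions and moment estimates.
- Cheng [3] avoids many of these estimates, for $\bar\tau_1>0$. That proof first establishes an Itô formula for $L$ with a local time on the $\mathcal L$-cut locus. It then solves frame-bundle SDEs that are cut off near the locus, and takes two weak limits.

The theorem implies Topping's monotonicity of the normalized $\mathcal L$-transportation cost [14]. That monotonicity also has analytic proofs, due to Lott [11], Huang [5] and Flaim–Hupp [4]. Huang's is the closest to our argument. He works on compact $M$ with $\bar\tau_1>0$, using duality and the two-point maximum principle of Andrews and Clutterbuck [1].

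Both [9] and [5] obtain their geometric input by computing the time derivative and the traced Hessian of $L$ separately along a minimizing $\mathcal L$-geodesic. These computations use the $\mathcal L$-geodesic equation, integrations by parts and Hamilton's Harnack expression.

### What is new

Our contribution is the proof, which simplifies both the geometry and the probability.

1. The geometric computations are replaced by one pointwise cancellation, valid along **every** smooth curve (Lemma 2). It needs no $\mathcal L$-geodesic equation, integration by parts or Harnack expression. We never differentiate $L$, so the cut locus does not appear.
2. We pass from this identity to the full theorem without a coupled SDE, an invariance principle, or any error or moment estimate. The lower bound on $\Theta$ handles both the boundary terms in the maximum principle and the integrability of the supermartingale.

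Several ingredients are borrowed. The parameter $\sqrt\tau$ and the variation fields are Perelman's [12, §7]. The use of duality with the maximum principle follows Huang [5]. Chaining couplings of transition kernels is an idea used for pathwise distance contraction by von Renesse and Sturm [13] and by Kopfer [8].

### Standard tools

We use the direct method for one-dimensional variational problems [2], and classical solvability of the Dirichlet problem for linear parabolic equations. We also use three general facts. In them, all spaces are Polish, and probability measures carry the weak topology.

- **Duality** [16, Theorems 4.1 and 5.10, Lemma 4.4]. The couplings of two probability measures $\mu,\nu$ form a compact set. For a continuous cost $K\ge0$, the minimum of $\int K\,d\pi$ over this set equals the supremum of $\int\varphi\,d\mu+\int\psi\,d\nu$ over bounded continuous $\varphi,\psi$ with $\varphi(x)+\psi(y)\le K(x,y)$.
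- **Selection** [7, Theorem 18.18]. If a Borel subset of $E\times E'$ has a nonempty compact section over every point of $E$, then it contains the graph of a Borel map $E\to E'$.
- **Randomization** [6, Lemma 3.22]. For a Borel family of probability measures $P_z$, there is a jointly Borel map $f(z,\omega)$ such that $f(z,\cdot)$ has law $P_z$ when $\omega$ is uniform on $[0,1]$.

## 2. An identity for the action

Put $a=\sqrt{\bar\tau_1}$, $b=\sqrt{\bar\tau_2}$ and $I=[s,T/\bar\tau_2]$. We may assume that $I$ is not a single point. For $t\in I$ and a curve $c:[a,b]\to M$, define
$$
A(t,c)=(b-a)\int_a^b\Big(|c'(r)|^2_{g(r^2t)}+4r^2t^2R_{g(r^2t)}(c(r))-2nt\Big)\,dr .
$$
If $c(r)=\gamma(r^2t)$, the substitution $\tau=r^2t$ gives
$$
A(t,c)=2(b-a)\sqrt t\,\mathcal L(\gamma)-2n(b-a)^2t. \tag{1}
$$
The interval of integration no longer depends on $t$, and the integrand is smooth even when $a=0$.

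**Lemma 1.** *The function $\Theta$ is continuous and bounded below on $I\times M\times M$. Moreover, $\Theta(t,x,y)$ is the minimum of $A(t,c)$ over smooth curves $c$ from $x$ to $y$.*

*Proof.* This is the usual direct method. The Ricci bound gives $R\ge-n\kappa$ and $g(\tau)\ge g_0:=e^{-2\kappa T}g(\bar\tau_1)$. Hence, for a constant $C$,
$$
A(t,c)\ge(b-a)\int_a^b|c'|_{g_0}^2\,dr-C .
$$
Let $\theta(t,x,y)\ge -C$ be the infimum of $A(t,\cdot)$ over $H^1$ curves from $x$ to $y$.

Suppose that $t_j\to t$, that the endpoints of curves $c_j$ converge, and that $A(t_j,c_j)$ is bounded. Since $g_0$ is complete, the $c_j$ stay in a compact set and are bounded in $H^1$. In particular $A(t_j,c_j)-A(t,c_j)\to0$. A subsequence converges uniformly and weakly in $H^1$ to a curve $c$. Along it, $A(t,c)\le\liminf A(t_j,c_j)$ by convexity in the velocity. So the infimum is attained and $\theta$ is lower semicontinuous.

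Minimizers are smooth, because the integrand is a smooth positive definite quadratic form in the velocity plus a smooth potential. Perturbing a minimizer near its endpoints shows that $\theta$ is upper semicontinuous.

Finally, $\theta=\Theta$ by (1). When $a=0$, note here that every smooth $c$ can be approximated in action by smooth curves that are constant near $r=0$, and these come from smooth curves $\gamma$. ∎

Fix $t\in I$ and any smooth curve $c:[a,b]\to M$. At $c(r)$, geometric quantities refer to $g(\tau)$ with $\tau=r^2t$. Choose an orthonormal basis $e_1,\dots,e_n$ at $c(a)$, and extend it along $c$ by the linear equation
$$
\nabla_{c'}e_i=-2rt\,\mathrm{Ric}(e_i). \tag{2}
$$
Since $\partial_r\,g(r^2t)=4rt\,\mathrm{Ric}$, the basis stays orthonormal. Define variations of $c$ by
$$
c_i^\varepsilon(r)=\exp^{g(r^2t)}_{c(r)}\big(\varepsilon r\,e_i(r)\big).
$$
For a function $\Phi$ of a time and a curve, put
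$$
\Box\Phi=\partial_t\Phi(t,c)+\sum_{i=1}^n\frac{d^2}{d\varepsilon^2}\Big|_{\varepsilon=0}\Phi(t,c_i^\varepsilon).
$$
For fixed $r$, the curves $\varepsilon\mapsto c_i^\varepsilon(r)$ are geodesics with orthogonal initial velocities of length $r$. So for every smooth function $w(t,x)$,
$$
\Box\big[w(t,c(r))\big]=\big(\partial_tw+r^2\Delta_{g(r^2t)}w\big)(t,c(r)). \tag{3}
$$

**Lemma 2.** *For every $t\in I$ and every smooth curve $c$, we have $\Box A=0$.*

*Proof.* We show that $\Box$ annihilates the integrand of $A$ at each $r$.

*The potential term.* The scalar curvature satisfies $\partial_\tau R+\Delta R=-2|\mathrm{Ric}|^2$ [15, Proposition 2.5.4]. Hence (3) gives
$$
\Box\big[4r^2t^2R\big]=8\tau R+4\tau^2(\partial_\tau R+\Delta R)=8\tau R-8\tau^2|\mathrm{Ric}|^2. \tag{4}
$$

*The kinetic term.* Fix $r_0$. In this paragraph $\nabla$, $\mathrm{Rm}$ and $\langle\cdot,\cdot\rangle$ belong to the single metric $g(r_0^2t)$. Put $V_i=\partial_\varepsilon c_i^\varepsilon$. Commuting covariant derivatives gives, at $(r,\varepsilon)=(r_0,0)$,
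$$
\tfrac12\,\partial_\varepsilon^2\,|\partial_rc_i^\varepsilon|^2
=|\nabla_rV_i|^2-\langle \mathrm{Rm}(V_i,c')c',V_i\rangle+\langle\nabla_r\nabla_\varepsilon V_i,c'\rangle. \tag{5}
$$
Consider the tensor $B_r=\nabla^{g(r^2t)}-\nabla$, which vanishes identically when $r=r_0$. Since $\varepsilon\mapsto c_i^\varepsilon(r)$ is a $g(r^2t)$-geodesic, we have $\nabla_\varepsilon V_i=-B_r(V_i,V_i)$. At $r=r_0$ it follows that
$$
\nabla_r\nabla_\varepsilon V_i=-(\partial_rB_r)(V_i,V_i).
$$
The formula for the variation of the Levi-Civita connection [15, §2.3] and the contracted Bianchi identity give
$$
\sum_i\big\langle(\partial_rB_r)(e_i,e_i),c'\big\rangle
=2rt\sum_i\Big(2(\nabla_{e_i}\mathrm{Ric})(e_i,c')-(\nabla_{c'}\mathrm{Ric})(e_i,e_i)\Big)=0 .
$$

Now sum (5) over $i$, using $V_i=re_i$ at $\varepsilon=0$. The last term contributes zero. The middle term contributes $-r^2\mathrm{Ric}(c',c')$, which cancels $\frac12\partial_t|c'|^2_{g(r^2t)}=r^2\mathrm{Ric}(c',c')$. For the first term, (2) gives $\nabla_rV_i=e_i-2\tau\,\mathrm{Ric}(e_i)$. Therefore
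$$
\Box\big[|c'|^2\big]=2\sum_i|e_i-2\tau\,\mathrm{Ric}(e_i)|^2=2n-8\tau R+8\tau^2|\mathrm{Ric}|^2. \tag{6}
$$

The right sides of (4) and (6) add up to $2n$, and $\Box[-2nt]=-2n$. ∎

Adding the same constant to $A$ and $\Theta$ affects neither the lemmas nor the theorem. **From now on we assume that $\Theta\ge0$.**

## 3. One time step

Fix $t_0<t_1$ in $I$. Let $p(x,\cdot)$ be the law at time $a^2t_1$ of Brownian motion started from $x$ at time $a^2t_0$. Define $q(y,\cdot)$ in the same way, with $b$ in place of $a$.

**Lemma 3.** *For all $x,y\in M$ there is a coupling $\pi_{x,y}$ of $p(x,\cdot)$ and $q(y,\cdot)$ such that*
$$
\int\Theta(t_1,\cdot,\cdot)\,d\pi_{x,y}\le\Theta(t_0,x,y).
$$
*It can be chosen as a Borel function of $(x,y)$.*

*Proof.* Let $\varphi,\psi$ be continuous, with $|\varphi|,|\psi|\le N$ and $\varphi(x)+\psi(y)\le\Theta(t_1,x,y)$ for all $x,y$. By duality, the couplings exist if we show that
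$$
p\varphi(x)+q\psi(y)\le\Theta(t_0,x,y). \tag{7}
$$
The function $\varphi+N$ is a pointwise limit of smooth compactly supported functions lying between $0$ and $\varphi+N$. The same holds for $\psi+N$. By bounded convergence, we may assume that $\varphi$ and $\psi$ are smooth and equal to $-N$ outside a compact set.

Let $D$ be a relatively compact open set with smooth boundary that contains this compact set. If $M$ is compact, take $D=M$. On $[t_0,t_1]\times\overline D$ solve
$$
\begin{aligned}
\partial_tu+a^2\Delta_{g(a^2t)}u&=0, & u(t_1,\cdot)&=\varphi,\\
\partial_tv+b^2\Delta_{g(b^2t)}v&=0, & v(t_1,\cdot)&=\psi,
\end{aligned}
$$
with $u=v=-N$ on $\partial D$. If $a=0$, this just means $u=\varphi$.

By Itô's formula, $u(t,x)$ is an expected payoff for Brownian motion started from $x$ at time $a^2t$. The payoff is $\varphi(X_{a^2t_1})$ if the path stays in $D$ until time $a^2t_1$, and $-N$ otherwise. The function $v$ has the analogous representation. Thus $u,v\le N$. By non-explosion, $u(t_0,\cdot)\to p\varphi$ and $v(t_0,\cdot)\to q\psi$ pointwise as $D$ exhausts $M$. So (7) follows if, for every $D$ and every $\delta>0$,
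$$
F(t,x,y):=u(t,x)+v(t,y)-\Theta(t,x,y)-\delta(t_1-t)\le0
$$
on $[t_0,t_1]\times\overline D\times\overline D$.

Suppose instead that $F$ has a positive maximum, attained at $(t,x,y)$. Then $t<t_1$, by the assumption on $\varphi$ and $\psi$. Also $x,y\in D$, because $u+v\le0\le\Theta$ whenever either point lies on $\partial D$.

By Lemma 1, choose a smooth curve $c$ from $x$ to $y$ with $A(t,c)=\Theta(t,x,y)$. For $t'\in[t_0,t_1]$ and smooth curves $\tilde c$ in $M$ with endpoints in $D$, put
$$
\Phi(t',\tilde c)=u(t',\tilde c(a))+v(t',\tilde c(b))-A(t',\tilde c)-\delta(t_1-t').
$$
Then
$$
\Phi(t',\tilde c)\le F(t',\tilde c(a),\tilde c(b))\le F(t,x,y)=\Phi(t,c).
$$
So at $(t,c)$ the right time derivative of $\Phi$ and its second derivatives in $\varepsilon$ are nonpositive. Hence $\Box\Phi\le0$. But (3) and Lemma 2 give $\Box\Phi=\delta>0$. This contradiction proves (7).

The triples $(x,y,\pi)$ for which $\pi$ has the required properties form a Borel set. We have just shown that its sections are nonempty. They are compact, because $\pi\mapsto\int\Theta(t_1,\cdot,\cdot)\,d\pi$ is lower semicontinuous. The selection theorem gives a Borel choice. ∎

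## 4. Proof of the theorem

Let
$$
\Omega=C([a^2s,T],M)\times C([b^2s,T],M),
$$
with coordinate processes $(X,Y)$. Put $Z_t=(X_{a^2t},Y_{b^2t})$ and $\Theta_t=\Theta(t,Z_t)$. For $z=(x,y)$, let $\Pi_z$ be the compact set of laws on $\Omega$ whose marginals are the Brownian laws started from $x$ and $y$.

Consider all inequalities
$$
\mathbb E_P\big[(\Theta_{t'}\wedge k-\Theta_t\wedge k)\,G\big]\le0. \tag{8}
$$
Here $k\in\mathbb N$, the times $t<t'$ lie in $I$, and $G\ge0$ is a bounded continuous function of finitely many $Z_\sigma$ with $s\le\sigma\le t$. The integrand is bounded and continuous on $\Omega$, so each inequality defines a closed set of laws $P$.

**Any finitely many of these inequalities have a common solution in $\Pi_z$.** Let $s=t_0<\dots<t_m$ include all the times that occur in them. Run a Markov chain $z_j=(x_j,y_j)$ from $z_0=z$, using the kernel of Lemma 3 on each interval $[t_j,t_{j+1}]$. Then $\Theta(t_j,z_j)$ is a supermartingale for the filtration of the chain. By Jensen's inequality, so is $\Theta(t_j,z_j)\wedge k$.

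Each kernel couples the two Brownian transition laws. Hence $(x_j)_j$ has the law of Brownian motion from $x$ observed at the times $a^2t_j$. Given the chain, sample $X$ from the regular conditional law of that Brownian motion given $X_{a^2t_j}=x_j$ for all $j$. Sample $Y$ in the same way from $(y_j)_j$. The law of $(X,Y)$ lies in $\Pi_z$, and $Z_{t_j}=z_j$ almost surely. So it satisfies the chosen inequalities.

**All times.** By compactness, the set $\mathcal S_z$ of laws in $\Pi_z$ that satisfy every inequality (8) is nonempty and compact. Let $P\in\mathcal S_z$. By the monotone class theorem, (8) says that $\Theta_t\wedge k$ is a supermartingale for the filtration of $Z$. In particular,
$$
0\le\mathbb E_P[\Theta_t\wedge k]\le\Theta(s,z).
$$
Let $k\to\infty$. By monotone convergence, $\Theta_t$ is integrable and is a supermartingale.

**Measurability.** The condition $P\in\Pi_z$ is Borel in $(z,P)$. The inequalities (8) define a closed set that does not depend on $z$. The selection theorem therefore gives a Borel map $z\mapsto P_z\in\mathcal S_z$. Randomization realizes these laws on $[0,1]$ by a jointly Borel map $(x,y,\omega)\mapsto(X,Y)$. ∎

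**Remark.** The proof does not identify the coupling with the one obtained by space-time parallel transport in [9] and [3]. Such an identification is not part of the theorem.
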